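\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\ia}{\mathfrak a}
\newcommand{\ib}{\mathfrak b}
\newcommand{\nb}{\bar{\mathfrak n}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\title{Presentations of the principal subspaces of all irreducible highest weight $\widehat{\mathfrak{sl}(3)}$-modules}
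\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Sadowski found defining relations for the principal subspaces of the standard $\widehat{\sll(3)}$-modules. We remove the integrability hypothesis and determine the relations for every highest weight, at every complex level. For non-standard modules the relations form a finite explicit list. In one discrete family of weights, powers of one central element must also be cancelled. For $\widehat{\sll(n+1)}$ we determine the relations, up to a similar cancellation, for all irreducible highest weight modules with finite-dimensional top, at every level.
\end{abstract}

\section{Introduction}

Feigin and Stoyanovsky \cite{FS} introduced principal subspaces of standard modules for affine Lie algebras and related their graded dimensions to identities of Rogers--Ramanujan type. Georgiev \cite{G} constructed bases for many of them. Presentations became important through \cite{CLM} and \cite{C}, where they are the input for exact sequences and recursions. Calinescu, Lepowsky and Milas proved presentations for all standard $\widehat{\sll(2)}$-modules \cite{CalLM1} and for the level one modules of types $A$, $D$, $E$ \cite{CalLM2}. Sadowski \cite{S} treated all standard $\widehat{\sll(3)}$-modules and stated a conjecture for $\widehat{\sll(n+1)}$. Butorac and Ko\v zi\'c \cite{BK} later obtained presentations for the standard vacuum modules in all untwisted types, and for certain rectangular weights.

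Much less is known without integrability. The closest work is that of Li and Milas \cite{LM} on vacuum modules at admissible levels. They decide when the principal subspace has no relations, which in type $A$ happens at every non-integral admissible level, and they study several of the remaining cases.

We now describe our main result. Let $\Lambda=k_0\Lambda_0+k_1\Lambda_1+k_2\Lambda_2$ with arbitrary $k_i\in\C$, and let $k=k_0+k_1+k_2$. The principal subspace $W(\Lambda)$ of the irreducible module $L(\Lambda)$ is the image of
\[
f_\Lambda:U(\nb)\longrightarrow L(\Lambda),\qquad a\mapsto a\cdot v_\Lambda,
\]
where $\nb=\mathfrak n\otimes\C[t,t^{-1}]$. The theorem of \cite{S} gives $\Ker f_\Lambda$ for $(k_0,k_1,k_2)\in\N^3$, where $\N=\{0,1,2,\dots\}$. Theorem \ref{main} gives it for all $(k_0,k_1,k_2)\in\C^3$.

For a non-standard weight, the initial conditions of \cite{S} survive exactly when the labels in their exponents lie in $\N$. Two new kinds of relations appear. If $k_0\in\N$ and $k_1+k_2+2$ is a positive integer, there are the relations
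\[
\prod_{p=-k_2-1-b}^{k_1+b}\Big(x_{\alpha_1}(-1)x_{\alpha_2}(-1)+p\,x_{\alpha_1+\alpha_2}(-2)\Big)\;x_{\alpha_1+\alpha_2}(-1)^{k_0-b}\,v_\Lambda=0,\qquad 0\le b\le k_0,
\]
where $p$ increases in steps of $1$. For a family of integral weights, which we call exceptional, the $(k+2)$-nd power of a resultant of two currents also vanishes. We prove that this list generates $\Ker f_\Lambda$ for non-exceptional weights. For exceptional weights it generates $\Ker f_\Lambda$ after cancelling powers of the central element $x_{\alpha_1+\alpha_2}(-2)$.

The intertwining operators used in \cite{S} are not available here. Instead, we invert $x_{\alpha_1+\alpha_2}(-2)$. The highest root current then has a nilpotent zero $\zeta$, and expanding all currents around $\zeta$ turns $\Ker f_\Lambda$ into a finite chain of left ideals in the Weyl algebra. A cubic vertex operator commuting with $\nb$ determines this chain. Inverting the highest root current and splitting off a $\beta\gamma$-system is an idea from inverse Hamiltonian reduction \cite{ACG,F}. At level $-1$ our cubic vector is a singular vector of the kind found by Adamovi\'c and Per\v se \cite{AP}.

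Theorem \ref{higher} concerns $\widehat{\sll(n+1)}$ and covers all weights with $k_1,\dots,k_n\in\N$ and $k_0\in\C$. Its relations are those conjectured in \cite{S}, with root currents replaced by minors. Powers of such minors occur as singular vectors in \cite{Ad}. The conjecture itself is an input to the proof, and we deduce it from a theorem of Chari and Venkatesh \cite{CV}.

Section 2 contains notation and four elementary lemmas. In Section 3 we define the ideals and study the localizations. Section 4 proves the main result, and Section 5 treats higher rank.

\section{Preliminaries}

Let $N=n+1\ge2$ and $\g=\sll(N)$, with matrix units $E_{ij}$, diagonal subalgebra $\h$ and strictly upper triangular subalgebra $\mathfrak n$. We use the trace form to define $\widehat\g$, and we write $x(m)=x\otimes t^m$. The Chevalley generators are
\[
e_0=E_{N1}(1),\quad f_0=E_{1N}(-1),\quad e_i=E_{i,i+1}(0),\quad f_i=E_{i+1,i}(0)\qquad(0<i<N).
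\]
Fix $\Lambda=\sum k_i\Lambda_i$ with $k_i\in\C$, of level $k=\sum k_i$, and write $L=L(\Lambda)$ and $v=v_\Lambda$. We refer to \cite{K} and \cite{LL} for general background. We distinguish a field from its regular part:
\[
E_{ij}(z)=\sum_{m\in\Z}E_{ij}(m)z^{-m-1},\qquad x_{ij}(z)=\sum_{m\ge0}E_{ij}(-1-m)z^m .
\]

\begin{lemma}\label{dich}
A homogeneous polynomial $a$ in pairwise commuting real root vectors acts on $L$ either injectively or locally nilpotently.
\end{lemma}
\begin{proof}
Let $y_i$ be the root vectors. The right multiplications by the $y_i$ and the operators $\ad y_i$ generate a commutative algebra of operators on $U(\widehat\g)$. The operator $\ad a$ lies in the ideal generated by the $\ad y_i$, so it is locally nilpotent. Hence the vectors killed by a power of $a$ form a submodule of $L$.
\end{proof}

\begin{lemma}\label{coef}
Let $V$ be a vector space. Let $\mathcal K\subset\C[y_1,y_2,\dots]\otimes V$ be a subspace stable under multiplication by each $y_j$, and under operators $D_j$ that agree with $\partial/\partial y_j$ on $\C[y_1,\dots,y_j]\otimes V$. Then $\mathcal K=\C[y_1,y_2,\dots]\otimes(\mathcal K\cap V)$.
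\end{lemma}
\begin{proof}
The intersection of $\mathcal K$ with $\C[y_1,\dots,y_j]\otimes V$ is stable under $y_j$ and $\partial/\partial y_j$. It therefore contains the coefficients of the powers of $y_j$ in each of its elements. Now use induction on $j$.
\end{proof}

When $N=3$ we put
\[
X(z)=\sum X_jz^j=x_{12}(z),\qquad Y(z)=\sum Y_jz^j=x_{23}(z),\qquad Z(z)=\sum Z_jz^j=x_{13}(z).
\]
Thus $[X_i,Y_j]=Z_{i+j+1}$, and the $Z_j$ are central in $\nb$. Let $\HH$ be the algebra generated by $X_0,Y_0,Z_1$. The elements $Y_0,X_0,E_{32}(1),E_{21}(1)$ generate a copy $\mathfrak s$ of $\sll(3)$.

Let $M(k_1,k_2)$ be the Verma $\mathfrak s$-module in which the lowering operator $Y_0$ has label $k_1$ and $X_0$ has label $k_2$. Put $\nu=k_1+k_2+2$. If $\nu\in\Z_{>0}$, define
\[
S(k_1,k_2)=\prod_{j=0}^{\nu-1}\big(X_0Y_0+(k_1-j)Z_1\big).
\]
This is the singular vector $Y_0^{k_2+1}X_0^{\nu}Y_0^{k_1+1}$ of \cite{MFF}, written as a polynomial. Verma modules for $\sll(3)$ are multiplicity free \cite[Chapter 5]{H}. It follows that the maximal submodule of $M(k_1,k_2)\cong\HH$ is the left ideal generated by
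\begin{equation}\label{verma}
Y_0^{k_1+1}\ \ (\text{if }k_1\in\N),\qquad X_0^{k_2+1}\ \ (\text{if }k_2\in\N),\qquad S(k_1,k_2)\ \ (\text{if }\nu\in\Z_{>0}).
\end{equation}
We abbreviate $S_b=S(k_1+b,k_2+b)$ for $b\in\N$.

\begin{lemma}\label{tensor}
Let $\nu\in\Z_{>0}$, and let $u$ be a highest weight vector for $\mathfrak s$ of weight $(k_1,k_2)$ with $S_0u=0$. Let $w$ be the highest weight vector of the irreducible module $V$ of highest weight $(b,b)$. Then $S_b(w\otimes u)=0$.
\end{lemma}
\begin{proof}
We must show that $S_b(w\otimes1)\in V\otimes\HH S_0$. Fix $\nu$. The vector and the subspace depend polynomially on $k_1$, and the subspace has constant dimension in each weight. So we may assume $k_1\notin\Z$.

The weight multiplicities of $\HH/\HH S_0$ are at most $\nu$, so those of $V\otimes\HH/\HH S_0$ are bounded. Thus $w\otimes1$ generates a proper quotient of $M(k_1+b,k_2+b)$. That Verma module has length two, and $S_b$ generates its socle.
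\end{proof}

Let $\A$ be the algebra generated by $\xi,\eta$ and a central unit $\tau=[\xi,\eta]$. We grade it by $\Z^2$, with $\xi$ and $\eta$ in degrees $(1,0)$ and $(0,1)$. The element $\varepsilon=-\xi\eta/\tau$ satisfies
\[
\varepsilon\xi=\xi(\varepsilon+1),\quad \varepsilon\eta=\eta(\varepsilon-1),\quad \eta\xi=-\tau(\varepsilon+1),\quad \xi^j\eta^j=(-\tau)^j\prod_{p=0}^{j-1}(\varepsilon-p).
\]
Define
\[
\m_p=\A(\varepsilon-p)\quad(p\in\C\setminus\Z),\qquad \m_p=\A(\varepsilon-p)+\A\eta^{p+1}\quad(p\in\N).
\]
For a finite set $\Sigma$ of such numbers, let $\m_\Sigma=\bigcap_{p\in\Sigma}\m_p$.

\begin{lemma}\label{weyl}
\begin{enumerate}
\item $\m_p$ is the only maximal homogeneous left ideal containing $\varepsilon-p$.
\item The homogeneous left ideals containing $\m_\Sigma$ are the $\m_{\Sigma'}$ with $\Sigma'\subset\Sigma$.
\item If $\Sigma\cap\Z=\emptyset$, then $\m_\Sigma=\A\prod_{p\in\Sigma}(\varepsilon-p)$. Also $\m_{\{0,\dots,j\}}=\A\eta^{j+1}$.
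\end{enumerate}
\end{lemma}
\begin{proof}
The module $\A/\A(\varepsilon-p)$ has the $\C[\tau^{\pm1}]$-basis $1,\xi^j,\eta^j$ ($j>0$). In it,
\[
\eta\cdot\xi^j=-\tau(p+j)\xi^{j-1},\qquad \xi\cdot\eta^j=-\tau(p-j+1)\eta^{j-1}.
\]
This proves (1). The graded simple modules $\A/\m_p$ are distinguished by the eigenvalue of $\varepsilon$ in degree zero. Hence $\A/\m_\Sigma=\bigoplus_{p\in\Sigma}\A/\m_p$, which gives (2). The first part of (3) follows by decomposing $1$ into eigenvectors of $\varepsilon$.

In $\A/\A\eta^{j+1}$ we can likewise write $1=\sum_{p=0}^j1_p$, with $\varepsilon1_p=p1_p$ and $\eta^{j+1}1_p=0$. Since $\eta$ is injective on the negative eigenspaces of $\varepsilon$, we get $\eta^{p+1}1_p=0$. Thus $\m_{\{0,\dots,j\}}\subset\A\eta^{j+1}$, and the other inclusion is clear.
\end{proof}

\section{Principal subspaces, localizations, and ideals}

Let $\nb_+=\mathfrak n\otimes\C[t]$ and $\nb_-=\mathfrak n\otimes t^{-1}\C[t^{-1}]$, and put
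\[
\U=U(\nb_-)\cong U(\nb)/U(\nb)\nb_+ .
\]
Viewed inside a Verma module, $\U$ carries an action of $\nb$ and $\h[t]$. This action is independent of $\Lambda$ if we let $\h$ act by the charge grading. For every $N$ we define $f_\Lambda$ and $W(\Lambda)$ as in the introduction. Then
\[
\Ker f_\Lambda=K\oplus U(\nb)\nb_+,\qquad K=\{a\in\U: av=0\}.
\]
The subspace $K$ is stable under $\nb$ and $\h[t]$, and it is graded by charge and degree.

We first invert $T=E_{1N}(-1)$. Let $V$ be a $\widehat\g$-module of level $k$, or an $\nb$-module. Assume that the $E_{ij}(z)$ are fields on $V$ and that the $E_{1N}(m)$, $m\ge0$, act locally nilpotently. Let $\sll(N-2)\subset\g$ be the middle block. The modes of $E_{1N}(z)$ commute with the affinization of $\mathfrak n+\sll(N-2)$, which therefore acts on $V^{(1)}=V[T^{-1}]$.

On each vector of $V^{(1)}$, the field $E_{1N}(z)$ has nilpotent polar part and invertible constant term, so it is invertible. For $1<i,j<N$ set
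\[
\beta_i(z)=E_{iN}(z),\qquad \gamma_j(z)=E_{1N}(z)^{-1}E_{1j}(z),\qquad y_{ij}(z)=E_{ij}(z)\,-:\!\beta_i(z)\gamma_j(z)\!: .
\]
Only traceless combinations of the $y_{ii}$ are used, and for an $\nb$-module we take $i<j$.

\begin{lemma}\label{red}
\begin{enumerate}
\item The $y_{ij}$ commute with $\beta$, $\gamma$ and $E_{1N}$. They define an action of $\widehat{\sll(N-2)}$ of level $k+1$, or of its subalgebra $\nb'$ in the case of an $\nb$-module.
\item Let $\B$ be the polynomial algebra in $T^{\pm1}$, the $E_{1N}(m)$ with $m<-1$, and the creation modes of $\beta$ and $\gamma$. Let $\U'$ be the analogue of $\U$ for $\sll(N-2)$, with $\U'=\C$ if $N\le3$. Then $\U^{(1)}\cong\B\otimes\U'$, where the $y_{ij}$ act on the second factor.
\item If $\mathcal K\subset\U$ is stable under $\nb$ and $\h[t]$, then $\mathcal K^{(1)}=\B\otimes\mathcal K'$, where $\mathcal K'\subset\U'$ has the same property for $\sll(N-2)$.
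\end{enumerate}
\end{lemma}
\begin{proof}
The relation $[E_{1i},E_{jN}]=\delta_{ij}E_{1N}$ shows that $\beta,\gamma$ form a $\beta\gamma$-system. The currents $:\!\beta_i\gamma_j\!:$ have level $-1$, and they have the same commutators with $\beta$ and $\gamma$ as the $E_{ij}$. This gives (1).

Conversely, the formulas $E_{iN}=\beta_i$, $E_{1j}=E_{1N}\gamma_j$ and $E_{ij}=y_{ij}+\beta_i\gamma_j$ make $\B\otimes\U'$ an $\nb$-module. On it $T$ is invertible and $\nb_+$ kills $1\otimes1$. The universal properties now give mutually inverse maps, proving (2).

For (3), stability under the $\beta\gamma$-system splits off its Fock space. The operator $E_{11}(m)$, $m\ge0$, acting through its traceless part, commutes with $\beta$, $\gamma$ and $y$. It sends $E_{1N}(p)$ to $E_{1N}(p+m)$. Lemma \ref{coef} with $D_j=T^{-1}E_{11}(j)$ splits off the variables $E_{1N}(-1-j)$, $j\ge1$, and $E_{11}(0)$ separates the powers of $T$. What remains is stable under the $y_{ij}$ and under the diagonal currents of the middle block.
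\end{proof}

From here until the end of Section 4 we take $N=3$. We define a left ideal $I_\Lambda\subset U(\nb)$ for every $\Lambda$.

If $\Lambda$ is dominant integral, then $I_\Lambda$ is the ideal of \cite{S}. It is generated by $\nb_+$, the coefficients of $X(z)^{k+1}$ and $Y(z)^{k+1}$, and $X_0^{k_0+k_2+1}$, $Y_0^{k_0+k_1+1}$, $Z_0^{k_0+1}$.

If $k_0\notin\N$, we put $I_\Lambda=U(\nb)\nb_+$.

Suppose finally that $k_0\in\N$ and $(k_1,k_2)\notin\N^2$. Call $\Lambda$ \emph{exceptional} if one of $k_1,k_2$ lies in $\N$ and the other is an integer in $[-k_0-1,-2]$. Define the polynomial
\[
\Omega(Y)=Z_1^{2k_0+1}\sum_{j=0}^{k_0}(-Z_0)^j\operatorname{Res}_z\frac{Y(z)}{z^{j+1}(Z_1+Z_2z+\cdots)^{j+1}},
\]
and define $\Omega(X)$ in the same way. Let $I_\Lambda$ be generated by $\nb_+$ and the following elements:
\begin{itemize}
\item[(R1)] $Z_0^{k_0+1}$;
\item[(R2)] $Y_0^{k_0+k_1+1}$ if $k_1\in\N$, and $X_0^{k_0+k_2+1}$ if $k_2\in\N$;
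\item[(R3)] $S_bZ_0^{k_0-b}$ for $0\le b\le k_0$, if $\nu=k_1+k_2+2\in\Z_{>0}$;
\item[(R4)] for exceptional $\Lambda$, the element $\Omega(Y)^{k+2}$ if $k_1\in\N$, and $\Omega(X)^{k+2}$ if $k_2\in\N$.
\end{itemize}
This list respects the diagram automorphism, which interchanges $X$ with $Y$ and $k_1$ with $k_2$, and sends $Z$ to $-Z$.

For the rest of this section we assume $k_0\in\N$ and $(k_1,k_2)\notin\N^2$. Then $Z_0=f_0$ is locally nilpotent on $L$, and $Z_0^{k_0+1}v=0$. The reflection $s_0$ acts on $L$. It carries $\g$ to $\mathfrak s$ and $v$ to a multiple of
\[
u=Z_0^{k_0}v .
\]
Hence $U(\mathfrak s)u$ is the irreducible quotient of $M(k_1,k_2)$, and the annihilator of $u$ in $\HH$ is generated by (\ref{verma}).

If a power of $Z_1$ killed $u$, then applying the raising operators of $\mathfrak s$ would show that powers of $X_0$ and $Y_0$ kill $u$. This would force $k_1,k_2\in\N$. So \emph{$Z_1$ is injective on $L$}, by Lemma \ref{dich}.

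There is a unique power series $\zeta=-Z_0/Z_1+\cdots$ in $Z_0$, with coefficients in $\C[Z_1^{\pm1},Z_2,\dots]$ and no constant term, such that $Z(\zeta)=0$. It acts on $L[Z_1^{-1}]$, and it is a nilpotent central element of
\[
P=\U[Z_1^{-1}]/(Z_0^{k_0+1}).
\]
In $P$ we expand $X(z)=\sum\tilde X_j(z-\zeta)^j$, and similarly for $Y$ and $Z$. Then $\tilde Z_0=0$ and $[\tilde X_i,\tilde Y_j]=\tilde Z_{i+j+1}$. We identify $\A$ with a subalgebra of $P$ by
\[
\xi=X(\zeta),\qquad \eta=Y(\zeta),\qquad \tau=Z'(\zeta).
\]
Modulo $Z_0$ the new generators agree with the old ones. So, by the Poincar\'e--Birkhoff--Witt theorem, $P$ is a free right $\A$-module with basis $\mu\zeta^q$, where $0\le q\le k_0$ and $\mu$ runs over the ordered monomials in $\tilde X_j$, $\tilde Y_j$, $\tilde Z_{j+1}$ ($j\ge1$).

Expand $\operatorname{Res}_zY(z)/Z(z)$ in powers of $Z_0$, or after factoring $z-\zeta$ out of $Z(z)$. Comparing the two results gives
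\begin{equation}\label{omega}
\Omega(Y)=Z_1^{2k_0+1}\eta/\tau\quad\text{in }P.
\end{equation}
Let $K_P=\{a\in P: av=0\}$ and $\ia_q=\{a\in\A:\zeta^qav=0\}$. The $\ia_q$ are homogeneous left ideals, and $\ia_0\subset\dots\subset\ia_{k_0}$.

\begin{lemma}\label{struct}
We have $K_P=\bigoplus_{\mu,q}\mu\,\zeta^q\ia_q$.
\end{lemma}
\begin{proof}
For $m\ge0$, the element $E_{23}(m)$ acts on $\U$ as the derivation $X(z)\mapsto-z^mZ(z)$ that kills $Y(z)$ and $Z(z)$. Similarly $E_{12}(m)$ acts as the derivation $Y(z)\mapsto z^mZ(z)$.

Choose $h\in\h$ with $\alpha_1(h)=0$ and $\alpha_2(h)=1$. Identify $\U$ with a polynomial ring by writing all $X_j$ to the left of all $Y_j$. Then $h(m)$ is the derivation of this polynomial ring given by
\[
X(z)\mapsto0,\qquad Y(z)\mapsto z^mY(z),\qquad Z(z)\mapsto z^mZ(z).
\]

All these operators act on $P$ and preserve $K_P$. They kill $\zeta$, as we see by applying them to $Z(\zeta)=0$. Taking $\C[\zeta]$-linear combinations, we may therefore replace $z^m$ by $(z-\zeta)^{j-1}$ for any $j\ge1$.

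The first family then sends $\tilde X_j$ to $-\tau$ and kills $\tilde X_i$ for $i<j$. Lemma \ref{coef} removes the variables $\tilde X_j$, $j\ge1$. In the same way the second family removes the $\tilde Y_j$, $j\ge1$. For $j\ge2$, the third family kills $\xi$, $\eta$ and the $\tilde Z_i$ with $i<j$, and it sends $\tilde Z_j$ to $\tau$. So it removes the $\tilde Z_j$, $j\ge2$.

We are left with $K_P\cap\bigoplus_q\zeta^q\A$. On $\zeta^q\A$ the total charge exceeds the degree by exactly $q$. Since $K_P$ is graded, this intersection is $\bigoplus_q\zeta^q\ia_q$.
\end{proof}

The next lemma lets us pass between consecutive ideals of the chain.

\begin{lemma}\label{rec}
If $q<k_0$ and $a\in\ia_q$, then $a\xi(\varepsilon-k-1)$ and $a\eta(\varepsilon+k+2)$ lie in $\ia_{q+1}$.
\end{lemma}
\begin{proof}
Put $F=E_{32}$ and $H=E_{22}-E_{33}$. In the universal affine vertex algebra of level $k$, consider
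\[
G=\big(F(-1)Z_0^2+H(-1)Z_0X_0-Y_0X_0^2+(k+4)(Z_0X_1-Z_1X_0)\big)\mathbf 1 .
\]
Direct computation gives
\begin{align*}
E_{12}(0)G&=(X_0Z_0X_0-Z_0X_0^2)\mathbf 1=0,\\
E_{23}(0)G&=\big(H(-1)Z_0^2-2Y_0Z_0X_0-H(-1)Z_0^2+2Y_0X_0Z_0\big)\mathbf 1=0,\\
E_{23}(1)G&=\big((k+2)+2-(k+4)\big)Z_0^2\mathbf 1=0 .
\end{align*}
The higher modes of $E_{12}$ and $E_{23}$ kill each term of $G$. Hence $\nb_+G=0$, and the vertex operator $G(z)$ on $L$ commutes with $\nb$.

Write $F_+$ and $H_+$ for the regular parts of the currents of $F$ and $H$, and suppress the variable $z$. Then
\[
G(z)v=\big(F_+Z^2+H_+ZX-YX^2+(k+4)(ZX'-Z'X)+z^{-1}Z^2F(0)+z^{-1}k_2ZX\big)v .
\]
We have $[F_+,Z]=-X'$, $[H_+,Z]=Z'$ and $[Y,X]=-Z'$. Moving $Z$ to the left, we obtain
\begin{equation}\label{Gv}
zG(z)v=Z(z)w(z)-zX(z)\big(X(z)Y(z)+(k+1)Z'(z)\big)v ,
\end{equation}
where $w(z)\in L[[z]]$. Each term of $w(z)$ contains at most one mode of $F$ or $H$, so all its coefficients are killed by $Z_0^{k_0+2}$.

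We may thus substitute $\zeta$ for $z$ in (\ref{Gv}), with the powers of $\zeta$ acting from the left. The right side becomes $\zeta\tau\xi(\varepsilon-k-1)v$. On the other hand, $\zeta^qa$ kills every coefficient of $G(z)v$, because it kills $v$ and commutes with $G(z)$. This proves the first assertion. The second follows from the diagram automorphism, which fixes $\zeta$, interchanges $\xi$ and $\eta$, and sends $\varepsilon$ to $-\varepsilon-1$.
\end{proof}

\section{Proof of the main result}

\begin{theorem}\label{main}
Let $\Lambda=k_0\Lambda_0+k_1\Lambda_1+k_2\Lambda_2$ with $k_0,k_1,k_2\in\C$. If $\Lambda$ is not exceptional, then
\[
\Ker f_\Lambda=I_\Lambda .
\]
If $\Lambda$ is exceptional, then
\[
\Ker f_\Lambda=\{a\in U(\nb): Z_1^Ma\in I_\Lambda\text{ for some }M\in\N\}.
\]
\end{theorem}

\begin{proof}
For dominant integral $\Lambda$ this is \cite[Theorem 4.1]{S}; see also Proposition \ref{standard}.

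If $k_0\notin\N$, then $T=f_0$ is not nilpotent on $v$, so it is injective on $L$. By Lemma \ref{red}, $K^{(1)}$ is $0$ or $\U^{(1)}$. It does not contain $1$, so $K=0$.

Now let $k_0\in\N$ and $(k_1,k_2)\notin\N^2$. By symmetry we may assume $k_2\notin\N$. Write $I_\Lambda=I\oplus U(\nb)\nb_+$ with $I\subset\U$.

\medskip\noindent\emph{Step 1: the relations hold.}
We have already noted (R1). If $k_1\in\N$, then $v$ generates a finite-dimensional module for the copy of $\sll(3)$ attached to the nodes $0$ and $1$. The element $Y_0$ is its lowest root vector, and (R2) follows.

For (R3), the element $e_0^b\in U(\widehat\g)$ generates under $\ad\mathfrak s$ the irreducible module of highest weight $(b,b)$. Since $S_0u=0$, Lemma \ref{tensor} gives $S_be_0^bu=0$. For $b\le k_0$ the vector $e_0^bu$ is a nonzero multiple of $Z_0^{k_0-b}v$.

For (R4), let $k_1\in\N$ and $k_2=-d-1$ with $1\le d\le k_0$. Take operators $a_p,b_p$ ($p\in\Z$) whose only nonzero commutators are $[b_p,a_p]=1$. Consider the Fock space in which $a_p|0\rangle=0$ for $p\le2$ and $b_p|0\rangle=0$ for $p\ge3$. The formulas
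\[
E_{ij}(m)=\sum_{s\in\Z}a_{i+3s}\,b_{j+3s+3m}\qquad(i\ne j)
\]
give the bosonic representation of level $-1$ \cite{FF}. The vector $v'=a_3^d|0\rangle$ is killed by every $a_pb_{p+1}$, so it is a highest weight vector. From
\[
[e_i,f_i]=\sum_{p\equiv i\bmod 3}(a_pb_p-a_{p+1}b_{p+1})
\]
we find that its weight is $d\Lambda_0-(d+1)\Lambda_2$. Let $v''$ be the highest weight vector of the standard module $L((k_0-d)\Lambda_0+k_1\Lambda_1)$, which has level $k+1$. Then $L$ is a quotient of the module generated by $v'\otimes v''$.

Let $Y^\circ(z)$ and $Z^\circ(z)$ denote $Y(z)$ and $Z(z)$ acting on the second tensor factor, and put
\[
A(z)=\sum_{j\ge0}a_{4+3j}z^j,\qquad B(z)=\sum_{j\ge0}a_{5+3j}z^j,\qquad C(z)=\sum_{j\ge0}b_{3-3j}z^j .
\]
The coefficients of these five series commute. Let $R$ be the algebra they generate, modulo the annihilator of $v'\otimes v''$. On $R(v'\otimes v'')$ we have
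\[
Z=AC+Z^\circ,\qquad Y=BC+Y^\circ .
\]
At level $k+1$ we have $E_{23}(z)^{k+2}=0$. Applying $\ad E_{12}(0)$ repeatedly shows that every product of $k+2$ factors $Y^\circ(z)$, $Z^\circ(z)$ kills $v''$. Therefore
\[
(AY-BZ)^{k+2}=(AY^\circ-BZ^\circ)^{k+2}=0\quad\text{in }R[[z]].
\]
In $R$ the elements $b_3$ and $Z^\circ_j$ are nilpotent, and $Z_0^{k_0+1}=0$. So $Z_1\equiv a_4b_0$ modulo nilpotents, and $A(\zeta)$ is a unit of $R[Z_1^{-1}]$. Setting $z=\zeta$ gives $Y(\zeta)^{k+2}=0$ in $R[Z_1^{-1}]$. By (\ref{omega}), $Z_1^M\Omega(Y)^{k+2}$ kills $v'\otimes v''$ for some $M$, and hence kills $v$. Since $Z_1$ is injective on $L$, (R4) holds. Thus $I\subset K$.

\medskip\noindent\emph{Step 2: the ideals $\ia_q$.}
For a left ideal $J\subset P$, let $\mathrm{in}_qJ\subset P/Z_0P$ consist of the coefficients of $Z_0^q$ in the elements of $J\cap Z_0^qP$. We identify $\A$ with its image $\HH[Z_1^{-1}]$ in $P/Z_0P$. By Lemma \ref{struct},
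\begin{equation}\label{in}
\mathrm{in}_qK_P=(P/Z_0P)\,\ia_q,\qquad \A\cap\mathrm{in}_qK_P=\ia_q .
\end{equation}

For $0\le b\le k_0$, let $\ib_b\subset\HH$ be the left ideal generated by $Y_0^{k_1+b+1}$ (if $k_1\in\N$) and $S_b$ (if $\nu\in\Z_{>0}$). Applying $E_{12}(0)^{k_0-b}$ to (R2), and using (R3), we see that
\begin{equation}\label{inI}
Z_0^{k_0-b}\,\ib_b\subset I .
\end{equation}
Let $\mathfrak c_b=\A\ib_b$ if $\Lambda$ is not exceptional, and $\mathfrak c_b=\A\ib_b+\A\eta^{k+2}$ if it is. Let $I_P$ be the left ideal of $P$ generated by $I$. Then $\mathfrak c_b\subset\mathrm{in}_{k_0-b}I_P$, so $\mathfrak c_b\subset\ia_{k_0-b}$ by (\ref{in}). We claim that
\begin{equation}\label{claim}
\ia_{k_0-b}=\mathfrak c_b\qquad(0\le b\le k_0).
\end{equation}

The ideal $\ia_{k_0}$ is the annihilator of $u$ in $\HH[Z_1^{-1}]$, which is $\A\ib_0$ by (\ref{verma}). This proves (\ref{claim}) for $b=0$. If $k_1\notin\N$ and $\nu\notin\Z_{>0}$, then $\ia_{k_0}=0$. All the $\ia_q$ then vanish, and the claim follows.

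In the remaining cases, note that $X_0Y_0+pZ_1=-\tau(\varepsilon-p)$ in $P/Z_0P$. Lemma \ref{weyl} gives $\mathfrak c_b=\m_{\Sigma_b}$, where $\Sigma_b$ is as follows.
\begin{itemize}
\item If $k_1\notin\N$ and $\nu\in\Z_{>0}$, then $k_1\notin\Z$ and $\Sigma_b=\{-k_2-1-b,\,-k_2-b,\,\dots,\,k_1+b\}$.
\item If $k_1\in\N$, then $\Sigma_b$ is the set of integers $p$ with $0\le p\le k_1+b$, subject to $p\ge-k_2-1-b$ if $\nu\in\Z_{>0}$, and to $p\le k+1$ if $\Lambda$ is exceptional.
\end{itemize}
By Lemma \ref{weyl}(2), $\ia_{k_0-b}=\m_{\Sigma'_b}$ for some $\Sigma'_b\subset\Sigma_b$. Assume inductively that $\Sigma'_b=\Sigma_b$, where $b<k_0$. Since the $\ia_q$ form a chain, $\Sigma_b\subset\Sigma'_{b+1}$.

Let $p\in\Sigma_b$, and let $1_p$ be the generator of $\A/\m_p$. By Lemma \ref{rec}, the ideal $\ia_{k_0-b-1}$ kills $(p-k-1)\xi1_p$ and $(p+k+2)\eta1_p$. The annihilator of $\xi1_p$ is $\m_{p+1}$, and for $p\ne0$ that of $\eta1_p$ is $\m_{p-1}$. Hence
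\[
p+1\in\Sigma'_{b+1}\ \text{ if }p\ne k+1,\qquad p-1\in\Sigma'_{b+1}\ \text{ if }p\ne0,\,-k-2 .
\]
We apply this to the two endpoints of $\Sigma_b$.

In the first case above, $k\in\Z$ and $p\notin\Z$, so both endpoints advance.

In the second case, the lower endpoint is nonzero only if $\nu\in\Z_{>0}$. Then $-k-2=-k_0-\nu<0$, so this endpoint advances. The upper endpoint advances unless it equals $k+1$. The equation $k_1+b=k+1$ says that $k_2=b-k_0-1$, so this happens only for exceptional $\Lambda$. In that event $\Sigma_{b+1}$ also ends at $k+1$.

Thus $\Sigma'_{b+1}=\Sigma_{b+1}$, and (\ref{claim}) is proved.

It follows from (\ref{in}) and (\ref{claim}) that $I_P\subset K_P$ have the same leading coefficients for every $q$. So $I_P=K_P$. Since $Z_0^{k_0+1}\in I$ and $Z_1$ is injective on $L$, this means that
\[
K=\{a\in\U:Z_1^Ma\in I\text{ for some }M\}.
\]
The theorem follows for exceptional $\Lambda$.

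\medskip\noindent\emph{Step 3: no cancellation is needed for other weights.}
We first check that $Z_1$ is injective on $\HH/\ib_b$. This is clear if $\ib_b=0$. It also holds if $\ib_b$ has a single generator that is nonzero modulo $Z_1$, because $\HH/Z_1\HH$ is a domain.

There remains the case $k_1\in\N$, $\nu\in\Z_{>0}$. If $k_2+b\ge-1$, then $S_b$ is a left multiple of $X_0^{k_1+b+1}Y_0^{k_1+b+1}$, so $Y_0^{k_1+b+1}$ alone generates $\ib_b$. Otherwise (\ref{verma}) shows that $\HH/\ib_b$ is an infinite-dimensional irreducible highest weight $\mathfrak s$-module. Then $Z_1$ is injective on it by the argument used for $L$ in Section 3.

The algebra $\bar\U=\U/Z_0\U$ is a free right $\HH$-module, so $Z_1$ is also injective on $\bar\U/\bar\U\ib_b$. Suppose that $\Lambda$ is not exceptional, and let $a\in K\cap Z_0^q\U$ with $q=k_0-b\ge0$. By (\ref{in}) and (\ref{claim}), a power of $Z_1$ multiplies the coefficient of $Z_0^q$ in $a$ into $\bar\U\ib_b$. So this coefficient already lies in $\bar\U\ib_b$. By (\ref{inI}), we can subtract an element of $I$ from $a$ and arrive in $K\cap Z_0^{q+1}\U$. After finitely many steps we reach $Z_0^{k_0+1}\U\subset I$. Hence $K=I$.
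\end{proof}

\begin{remark}
The cancellation cannot simply be omitted. For $\Lambda=\Lambda_0-2\Lambda_2$ we have
\[
\Omega(Y)=Z_1(Z_1Y_0-Z_0Y_1)+2Z_2Z_0Y_0,\qquad Z_0Y_0\in I .
\]
So the Wronskian $Z_1Y_0-Z_0Y_1$ kills $v$. It is not in $I$, whose component of that charge and degree is spanned by $X_1Y_0^2$. For every exceptional weight, Lemma \ref{struct} and the sets $\Sigma_b$ give an explicit test for membership in $K$. We do not have a closed formula for a generating set of $K$ valid for all exceptional weights.
\end{remark}

\begin{remark}
For every non-standard $\Lambda$, the left ideal $K\subset\U$ is finitely generated. Indeed, the elements used in Step 2 lie in $U(\mathfrak f)$, where $\mathfrak f$ is spanned by the $X_j,Y_j$ with $j\le k_0$ and the $Z_j$ with $j\le2k_0+1$. Since $\U$ is free over $U(\mathfrak f)$, cancellation of $Z_1$ can be carried out in this Noetherian subalgebra. For standard $\Lambda$ finite generation fails, because a power of every $X_j$ lies in $K$.
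\end{remark}

\section{The higher rank case}

We return to $\g=\sll(N)$. For $0\le s\le N/2$, let $\Delta_s(z)$ be the minor of $(x_{ij}(z))$ in the first $s$ rows and the last $s$ columns. Put $\Delta_s=\Delta_s(0)$, with $\Delta_0=1$.

For $s\ge1$, choose a sequence $\mu_1,\dots,\mu_{2s}$ whose consecutive differences $\mu_i-\mu_{i+1}$ are
\[
k_{N-s+1}+1,\ \dots,\ k_{N-1}+1,\ k_0+1,\ k_1+1,\ \dots,\ k_{s-1}+1 .
\]
Call $s$ \emph{degenerate} if this sequence has a subsequence of length $s+1$ whose consecutive differences are positive integers. Let $r+1$ be the smallest degenerate value of $s$. If there is none, let $r=\lfloor N/2\rfloor$.

For $r<i<j\le N-r$, let $\Delta_{ij}(z)$ be the minor of $(x_{ab}(z))$ with rows $1,\dots,r,i$ and columns $j,N-r+1,\dots,N$. Its entries commute. Put
\[
\ell=k+r,\qquad \ell_{ij}=\ell-(k_i+\dots+k_{j-1}).
\]

\begin{theorem}\label{higher}
Suppose that $k_i\in\N$ for $r<i<N-r$. (This holds at every level if $U(\g)v$ is finite-dimensional.) If $N-2r\le1$, then $\Ker f_\Lambda=U(\nb)\nb_+$. Otherwise $\ell$ and all the $\ell_{ij}$ lie in $\N$, and
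\[
\Ker f_\Lambda=\{a\in U(\nb):(\Delta_1\cdots\Delta_r)^Ma\in J_\Lambda\text{ for some }M\in\N\}.
\]
Here $J_\Lambda$ is the left ideal generated by $\nb_+$, the coefficients of $\Delta_{i,i+1}(z)^{\ell+1}$ for $r<i<N-r$, and the elements $\Delta_{ij}(0)^{\ell_{ij}+1}$ for $r<i<j\le N-r$.
\end{theorem}

For dominant integral $\Lambda$ we have $r=0$, and the statement is \cite[Conjecture 5.1]{S}. We prove this case first.

\begin{proposition}\label{standard}
If $\Lambda$ is dominant integral, then $\Ker f_\Lambda=J_\Lambda$.
\end{proposition}
\begin{proof}
Write $J_\Lambda=J\oplus U(\nb)\nb_+$ and $\lambda=\Lambda|_\h$. The inclusion $J\subset K$ is standard, and the case $k=0$ is immediate. Let $k\ge1$. By the rank one theorem \cite{CalLM1}, every element of $K$ whose charge is a multiple of a simple root lies in $J$.

We use the following theorem \cite[Theorems 1 and 2]{CV}. Let $w$ be an extremal vector in a standard module of level $k$, and suppose its $\h$-weight $\mu$ is dominant. For $\alpha>0$ write $\mu(h_\alpha)=(s_\alpha-1)k+m_\alpha$ with $0<m_\alpha\le k$. Then $U(\g[t])w$ is defined by the highest weight relations for $(\h+\mathfrak n)[t]$, together with
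\[
x_{-\alpha_i}(0)^{\mu(h_{\alpha_i})+1}w=0,\qquad x_{-\alpha}(s_\alpha)w=0,\qquad x_{-\alpha}(s_\alpha-1)^{m_\alpha+1}w=0\ \ (\text{if }m_\alpha<k).
\]

Fix $M>k+1$. Twist $L$ by the Chevalley involution of $\g$ and the translation by $M\rho$. That is, let
\[
\sigma\big(x_{\mp\alpha}(s)\big)=-x_{\pm\alpha}(s\mp M\operatorname{ht}\alpha)\qquad(\alpha>0).
\]
In the twisted module $v$ is extremal, with dominant weight $\mu=Mk\rho-\lambda$. The $\sigma(\g[t])$-module generated by the highest weight vector of the Verma module is a subspace $\U_M\subset\U$, and $\bigcup_M\U_M=\U$.

If $\lambda(h_\alpha)<k$, then $s_\alpha=M\operatorname{ht}\alpha$ and $m_\alpha=k-\lambda(h_\alpha)$. If $\lambda(h_\alpha)=k$, then $s_\alpha=M\operatorname{ht}\alpha-1$ and $m_\alpha=k$. The quoted theorem thus says that $K\cap\U_M$ is generated under $\sigma(\g[t])$ by
\[
x_{\alpha_i}(-M)^{\mu(h_{\alpha_i})+1}\qquad\text{and}\qquad x_\alpha(-1)^{k-\lambda(h_\alpha)+1}.
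\]

By the Poincar\'e--Birkhoff--Witt theorem, we may apply $\sigma((\h+\mathfrak n)[t])$ first and elements of $\nb$ afterwards. The first operation takes a generator of the first kind to elements of $K$ whose charge is a multiple of $\alpha_i$, and these lie in $J$. A generator of the second kind lies in $J$ and is killed by $t\h[t]$. It is also killed by $\sigma(\mathfrak n[t])$, since its degree is less than $M$. Hence $K\cap\U_M\subset J$ for all large $M$.
\end{proof}

\begin{lemma}\label{crit}
The element $\Delta_s$ is locally nilpotent on $L$ if $s$ is degenerate, and it is injective otherwise.
\end{lemma}
\begin{proof}
The nodes $N-s+1,\dots,N-1,0,1,\dots,s-1$ define a subalgebra $\mathfrak l\cong\sll(2s)$, and $V=U(\mathfrak l)v$ is irreducible. The element $\Delta_s$ is the determinant of the lower left $s\times s$ block of $\mathfrak l$.

The associated variety of $\operatorname{Ann}V$ is the closure of a nilpotent orbit $\mathcal O$ \cite{J}. By \cite[Theorem 1.1]{BMW}, the columns of its partition are the columns of the Robinson--Schensted shapes of the congruence classes of $\mu_1,\dots,\mu_{2s}$ modulo $\Z$. By Schensted's theorem, $s$ is therefore degenerate if and only if $\mathcal O$ has more than $s$ Jordan blocks. In that case the matrices in $\mathcal O$ have rank less than $s$, so the symbol of $\Delta_s$ vanishes on $\mathcal O$. In the other case $\overline{\mathcal O}$ contains the orbit of type $(2^s)$, on which the symbol does not vanish.

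Suppose that $\Delta_s^Mv=0$. Since $\Delta_s^M$ is a lowest weight vector for $\ad\mathfrak l$, the whole $\ad\mathfrak l$-module it generates kills $v$, and hence kills $V$. So the symbol vanishes on $\mathcal O$.

Conversely, if the symbol vanishes on $\mathcal O$, then its $M$-th power, for some $M$, is the symbol of a weight vector in $\operatorname{Ann}V$. No element of $U(\mathfrak l)$ of order less than $sM$ has this weight, so $\Delta_s^M\in\operatorname{Ann}V$. Lemma \ref{dich} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
We iterate Lemma \ref{red}. Let $V$ be $L$, $\U$ or an $\nb$-submodule of $\U$. We obtain spaces $V^{(s)}$ with fields $y^{(s)}_{ij}(z)$, where $s<i,j\le N-s$. The space $V^{(s+1)}$ arises from $V^{(s)}$ by inverting $T_{s+1}=y^{(s)}_{s+1,N-s}(-1)$.

To justify the iteration, let $\mathcal C$ be the commutative algebra generated by all modes of the $E_{ij}$ in the upper right square block of size $\lfloor N/2\rfloor$. On a cyclic $\mathcal C$-submodule of $V$, the non-negative modes generate a nilpotent ideal. Modulo this ideal all the fields of the block are power series, and the passage from $y^{(s)}$ to $y^{(s+1)}$ is one step of Gaussian elimination.

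By induction, $y^{(s)}_{s+1,N-s}(z)$ has locally nilpotent polar part, and $T_{s+1}$ differs from $\pm\Delta_{s+1}/\Delta_s$ by a commuting locally nilpotent operator. So the construction can be continued, and
\[
V^{(s)}=V[(\Delta_1\cdots\Delta_s)^{-1}]\quad\text{as a $\mathcal C$-module.}
\]
By Lemma \ref{crit}, $L$ embeds in $L^{(r)}$. If $N-2r\ge2$, then $T_{r+1}$ is locally nilpotent on $L^{(r)}$.

Write $y=y^{(r)}$, and let $\U_r$ be the analogue of $\U$ for $\sll(N-2r)$. Applying Lemma \ref{red} $r$ times gives
\begin{equation}\label{Kr}
K^{(r)}=\B_1\otimes\dots\otimes\B_r\otimes K_r,\qquad K_r=\{a\in\U_r:a(y)v=0\}.
\end{equation}
If $N-2r\le1$, then $\U_r=\C$ and $K_r=0$. Since $\U$ is a domain, $K=0$.

Let $N-2r\ge2$. In the first reduction, the non-negative modes of $\beta$ and $\gamma$ kill $U(\sll(N-2))v$. On this space the non-negative modes of $y^{(1)}_{ij}$ therefore agree with those of $E_{ij}$. The same holds at each later step.

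It follows that $v$ is a highest weight vector for the action of $\widehat{\sll(N-2r)}$ on $L^{(r)}$. This action has level $\ell$, and the finite labels of $v$ are $k_{r+1},\dots,k_{N-r-1}$. The finite lowering generators are nilpotent on $v$ by hypothesis, and the remaining one is $T_{r+1}$. Hence $v$ generates an integrable highest weight module, which is standard \cite[Corollary 10.4]{K}. In particular $\ell,\ell_{ij}\in\N$. By Proposition \ref{standard}, $K_r$ is generated under the fields $y_{ij}$, $i<j$, by the coefficients of $y_{i,i+1}(z)^{\ell+1}\cdot1$ and by the vectors $y_{ij}(-1)^{\ell_{ij}+1}\cdot1$.

The currents occurring in $\Delta_{ij}(z)$ commute, and their non-negative modes kill $1\in\U$. Gaussian elimination therefore gives
\[
\Delta_r(z)^M\,y_{ij}(z)^M\cdot1=\pm\Delta_{ij}(z)^M\qquad(M\in\N).
\]
The series $\Delta_r(z)$ is invertible over $\mathcal C[\Delta_r^{-1}]$. Write $J_\Lambda=J\oplus U(\nb)\nb_+$. The last identity shows first that the generators of $J$ kill $v$ in $L^{(r)}\supset L$, so $J\subset K$. It also shows that $J^{(r)}$ contains the generators of $K_r$.

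The space $J^{(r)}$ is stable under the $y_{ij}$ with $i<j$, and under the operators generating $\B_1,\dots,\B_r$. So (\ref{Kr}) gives $J^{(r)}=K^{(r)}$. Since $K$ is the kernel of $\U\to L^{(r)}$, the theorem follows.
\end{proof}

\begin{remark}
For example, take $N=4$, $k_1,k_2,k_3\in\N$, and a negative integer $k_0$ with $k_0+\max(k_1,k_3)\ge-1$. Then $r=1$. With $D(z)=x_{13}(z)x_{24}(z)-x_{14}(z)x_{23}(z)$, the relations are
\[
D(z)^{k+2}v=0,\qquad D(0)^{k_0+k_1+k_3+2}v=0,
\]
up to cancellation of $E_{14}(-1)$.

Two questions remain open in higher rank. We have not found generators that avoid the cancellation when $r>0$. For $N\ge4$ we have also not determined $\Ker f_\Lambda$ when some $k_i$ with $r<i<N-r$ lies outside $\N$.
\end{remark}

\end{document}
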